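\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}

\title{The Dirichlet problem for higher-order hyperbolic equations and sums of ridge functions on convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a hyperbolic equation of order $r$ with $r$ fixed characteristic directions in a plane domain bounded by a smooth curve $\Gamma$ of positive curvature. The unknown function is prescribed on all of $\Gamma$. Without lower-order terms, this leads to representing a function on $\Gamma$ as a sum of $r$ ridge functions. We find a necessary and sufficient geometric condition for all continuous functions to be so representable. It fails for ellipses and holds for almost every triple of directions on any other such curve. For $r\ge3$, it is proved that in an open dense set of domains the problem is solvable for all data of class $C^k$, $2\le k\le\infty$, with no loss of derivatives. In the same domains, lower-order terms create at most finitely many obstructions for sufficiently smooth data.
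\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Dirichlet problem for the string equation is a classical ill-posed problem. Bourgin and Duffin~\cite{BD} found that its solvability in a rectangle depends on the arithmetic of the sides. In 1941, John~\cite{John} reduced the problem in a convex domain to the dynamics of a map of the boundary. A closed polygon of characteristics obstructs solvability, and in the absence of such polygons one meets small denominators~\cite{Arnold}. In the latter case, an arbitrarily small turn of one characteristic direction produces periodic points of the boundary map.

Much less is known for equations of higher order. The simplest example is
\begin{equation}\label{example}
\frac{\partial}{\partial x_1}\frac{\partial}{\partial x_2}
\Big(\frac{\partial}{\partial x_1}+\frac{\partial}{\partial x_2}\Big)u=0\quad\text{in }\Omega,
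\qquad u|_{\partial\Omega}=g.
\end{equation}
Paneah~\cite{Pan1,Pan2} and Shalit~\cite{Shalit} studied this problem in a curvilinear triangle with two characteristic sides, where it reduces to a functional equation on the third side. For fourth-order equations in an ellipse, with two boundary conditions, see~\cite{Bur}. We know of no earlier example of a smooth convex domain in which \eqref{example} is solvable for all data and remains so when the domain is perturbed.

The same question arises in approximation theory. A \emph{ridge function} is a function $f(\ell(x))$, where $\ell$ is a linear form, and sums of three suitable ridge functions satisfy the equation in \eqref{example}. Ismailov~\cite[\S~1.4.1, Problem~6]{Ism} asks for necessary and sufficient geometric conditions on a compact set under which every continuous function on it is a sum of continuous ridge functions with $r$ given directions. He solves the problem for $r=2$ and records it as open for $r\ge3$. Sternfeld~\cite{St1,St2} gave a dual criterion in terms of measures, which we use. He also gave a geometric sufficient condition, namely that the set be exhausted in finitely many steps by deleting points that are alone on a line of one of the families. This condition never holds for a smooth closed curve of positive curvature. Unions of straight lines are treated in~\cite{IP}.

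\smallskip

In this paper we study smooth closed curves of positive curvature, which we call \emph{ovals}, and obtain the following results.

First, we solve Ismailov's problem for all ovals and all $r$. There are exactly two obstructions: a closed configuration of characteristic chords, and a parametrization in which every family of chords is given by a reflection (Theorem~\ref{thCont}). One of them is always present if $r=2$ or if the oval is an ellipse. On every other oval, both are absent for an open set of triples of directions of full measure (Theorem~\ref{thAE}).

Second, for any $r\ge3$ fixed directions, there is an open dense set of ovals for which the Dirichlet problem has a solution in $C^k(\overline\Omega)$ for every $g\in C^k(\partial\Omega)$, $2\le k\le\infty$ (Theorems~\ref{thSmooth} and~\ref{thGeneric}). Thus, from the third order on, a typical domain has neither compatibility conditions nor small denominators. For an equation with arbitrary smooth lower-order terms, the problem in these domains is solvable for a set of smooth data of finite codimension (Theorem~\ref{thLower}).

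Third, ellipses are the only ovals for which no finite set of directions gives solvability without loss of derivatives (Corollary~\ref{corEllipse}).

The results concern existence; uniqueness is not asserted. Ismailov's problem for general compact sets and the case $k=1$ are not settled here.

\smallskip

The proofs use the group generated by the involutions that exchange the ends of characteristic chords. For two directions, this is the approach of John, also applied in~\cite{JK} to the recovery of a measure from two projections. Our right regularizer carries small pieces of the boundary data along chains of chords until they are stretched, and hence smoothed. To show that stretching is possible in a typical domain, we combine an elementary inequality for the three widths of an arc with a theorem of Deroin, Kleptsyn, and Navas~\cite{DKN}.

\smallskip

Section~\ref{sStat} contains the definitions and the results on circle maps that we need. Ellipses are discussed in \S~\ref{sEll}, and continuous data in \S~\ref{sCont}. The regularizer is constructed in \S~\ref{sReg} and applied in \S~\ref{sSmooth}. In \S~\ref{sGen}, we show that the hypothesis of \S\S~\ref{sReg}, \ref{sSmooth} is stable and typical.

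\section{Statement of the problem}\label{sStat}

{\bf 1.} Let $\Gamma\subset\R^2$ be an oval, that is, a simple closed $C^\infty$-curve of positive curvature, and let $\Omega$ be the domain it bounds. We identify $\Gamma$ with $\T=\R/2\pi\Z$ by a regular counterclockwise parametrization $\gamma$. Derivatives on $\Gamma$ and lengths $|I|$ of arcs refer to the parameter $t\in\T$. The set of ovals carries the $C^\infty$-topology of parametrizations. All functions are real-valued, and $\|\cdot\|_k$ is the norm in $C^k$.

Put $\ell_\theta(x)=x_1\cos\theta+x_2\sin\theta$. We fix directions $\theta_1,\dots,\theta_r$, $r\ge2$, distinct modulo $\pi$. Let $\ell_j=\ell_{\theta_j}$, let $J_j$ be the segment $\ell_j(\Gamma)$, and let $\partial_j$ be the derivative along the lines $\ell_j=\mathrm{const}$. We consider the problem
\begin{equation}\label{problem}
Pu=F\quad\text{in }\Omega,\qquad u|_\Gamma=g,
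\end{equation}
where
$$
P=P_0+\sum_{|\alpha|<r}c_\alpha(x)D^\alpha,\qquad P_0=\partial_1\cdots\partial_r,\qquad c_\alpha\in C^\infty(\overline\Omega).
$$
The equation is understood in the sense of distributions. Every sum $\sum_jf_j(\ell_j)$ is annihilated by $P_0$. Accordingly, we introduce the operator
$$
A:X_k=\prod_{j=1}^rC^k(J_j)\to C^k(\Gamma),\qquad Af=\sum_{j=1}^rf_j(\ell_j)\Big|_\Gamma .
$$

\medskip

{\bf 2.} Let $\sigma_\theta:\Gamma\to\Gamma$ exchange the ends of each chord on which $\ell_\theta$ is constant and fix the two critical points of $\ell_\theta|_\Gamma$. The direction of the chord through $\gamma(t)$ and $\gamma(s)$, taken to be the tangent direction for $s=t$, is a smooth function of $(t,s)$. Its partial derivatives are positive because the curvature is positive. The implicit function theorem gives the following properties.

The map $\sigma_\theta$ is a smooth orientation-reversing involution, with derivative $-1$ at its fixed points. It is analytic if $\gamma$ is analytic, and it depends continuously on $(\gamma,\theta)$ in the $C^1$-topology. The point $\sigma_\theta(t)$ is a smooth function of $(\theta,t)$, and $\theta\mapsto\sigma_\theta(t)$ is an orientation-preserving diffeomorphism of $\R/\pi\Z$ onto $\T$.

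For $k=0$ and $k=\infty$, a function in $C^k(\Gamma)$ is invariant under $\sigma_j=\sigma_{\theta_j}$ if and only if it equals $f(\ell_j)$ with $f\in C^k(J_j)$. For $k=\infty$, this follows from the Morse lemma and Whitney's theorem that a smooth even function of $s$ is a smooth function of $s^2$~\cite{Whitney}.

Denote by $\G$ the group generated by $\sigma_1,\dots,\sigma_r$. We shall use two conditions.

\begin{condition}\label{cCont}
Neither of the following takes place.

\noindent{\rm(a)} There is a nonempty finite set $Y\subset\Gamma$ such that each line $\ell_j=\mathrm{const}$, $1\le j\le r$, through a point of $Y$ is either tangent to $\Gamma$ or meets $\Gamma$ at a second point of $Y$.

\noindent{\rm(b)} There is a homeomorphism of $\Gamma$ onto $\T$ that turns every $\sigma_j$ into a reflection $t\mapsto c_j-t$.
\end{condition}

\begin{condition}\label{cExp}
{\rm(a)} Every orbit of $\G$ is dense in $\Gamma$.

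\noindent{\rm(b)} For every $x\in\Gamma$ there is a $w\in\G$ with $|w'(x)|>1$.
\end{condition}

By compactness and iteration, Condition~\ref{cExp}\,(b) is equivalent to the equality $\sup_w|w'(x)|=\infty$ for all $x$. Hence it does not depend on the choice of the smooth parameter.

\medskip

{\bf 3.} We need three results on circle diffeomorphisms.

\emph{Denjoy's theorem.} A smooth orientation-preserving diffeomorphism with irrational rotation number is topologically conjugate to a rotation. In particular, it has a unique invariant probability measure, which has full support and no atoms.

\emph{The Herman--Yoccoz theorem}~\cite{Herman,Yoccoz}. If the rotation number is Diophantine, the conjugacy is a $C^\infty$-diffeomorphism.

\emph{The Deroin--Kleptsyn--Navas theorem}~\cite[Main Theorem, part~1]{DKN}. Let $\mathcal H$ be a finitely generated free group of rank at least two of orientation-preserving real-analytic circle diffeomorphisms, all of whose orbits are dense. If $w'(x)\le1$ for all $w\in\mathcal H$, then $x$ is fixed by a nontrivial element of $\mathcal H$.

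\section{Example: the problem in an ellipse}\label{sEll}

{\bf 1.} We show that, for an ellipse, $A:X_k\to C^k(\Gamma)$ is not surjective for any finite $k\ge0$ and any finite set of directions. After an affine change of variables, $\Gamma$ is the unit circle and $\sigma_j(t)=2\theta_j-t$.

Suppose that $A$ is surjective. By the open mapping theorem, the function $g_n=\sin n(t-\theta_1)$ equals $\sum_j\varphi_j$, where $\varphi_j$ is even about $\theta_j$ and $\|\varphi_j\|_k\le Cn^k$. Evenness gives
$$
\int_\T\varphi_jg_n\,dt=\sin n(\theta_j-\theta_1)\int_\T\varphi_j\cos n(t-\theta_j)\,dt .
$$
The last integral is bounded uniformly in $n$, as one sees by integrating by parts $k$ times. Hence $\pi\le C'\sum_j|\sin n(\theta_j-\theta_1)|$ for all $n\ge1$. This contradicts Dirichlet's theorem on simultaneous approximation.

\medskip

{\bf 2.} The cause of this failure is a measure preserved by all the involutions. The next lemma shows that such a measure characterizes ellipses. It is a continuous counterpart of the relation between inscribed polygons and affinely regular polygons found by Gardner and McMullen~\cite{GM}.

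\begin{lemma}\label{lEll}
Let $m$ be a probability measure on an oval $\Gamma$ with full support and without atoms. If $\sigma_\theta$ preserves $m$ for infinitely many $\theta\in\R/\pi\Z$, then $\Gamma$ is an ellipse.
\end{lemma}

\begin{proof}
In this proof, $\gamma$ is a continuous parametrization in which $m=dt/2\pi$. For the directions in question, $\sigma_\theta(t)=c(\theta)-t$, and different directions have different $c(\theta)\in\T$. Put $v_n=\int_\T\gamma(t)e^{-int}dt\in\mathbb C^2$. The function $\ell_\theta(\gamma(t))$ is even about $c(\theta)/2$, so
\begin{equation}\label{real}
\ell_\theta(v_n)\,e^{inc(\theta)/2}\in\R .
\end{equation}
It is also strictly monotone between $c(\theta)/2$ and $c(\theta)/2+\pi$, whence $\ell_\theta(v_1)\ne0$.

If $\operatorname{Re}v_1$ and $\operatorname{Im}v_1$ were linearly dependent, \eqref{real} would make $c(\theta)$ independent of $\theta$. Therefore, after a linear change of variables in the plane, we may assume that $v_1=(1,-i)$. Then $\ell_\theta(v_1)=e^{-i\theta}$ and $c(\theta)=2\theta$.

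For $n\ge2$, write $\ell_\theta(v_n)=\alpha e^{i\theta}+\beta e^{-i\theta}$. By \eqref{real}, the trigonometric polynomial $\operatorname{Im}\big(\alpha e^{i(n+1)\theta}+\beta e^{i(n-1)\theta}\big)$ has infinitely many zeros in a period. Hence $\alpha=\beta=0$ and $v_n=0$. Thus $\gamma$ is a trigonometric polynomial of degree one.
\end{proof}

\section{Continuous boundary data}\label{sCont}

{\bf 1.} We begin with the criterion for a given oval and given directions.

\begin{theorem}\label{thCont}
The following assertions are equivalent:

\noindent{\rm(i)} every $g\in C(\Gamma)$ equals $\sum_jf_j(\ell_j)$ with continuous $f_j$;

\noindent{\rm(ii)} Condition~\ref{cCont} holds;

\noindent{\rm(iii)} no probability measure on $\Gamma$ is invariant under $\G$.
\end{theorem}

\begin{proof}
1) We use duality, as in~\cite{St2}. The operator $A:X_0\to C(\Gamma)$ is surjective if and only if its adjoint is bounded below. The restriction of a signed measure $\mu$ to the $\sigma_j$-invariant continuous functions has norm $\frac12\|\mu+\sigma_{j*}\mu\|$, where $\|\cdot\|$ is the total variation. Hence (i) fails if and only if there are signed measures $\mu_n$ with
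\begin{equation}\label{almost}
\|\mu_n\|=1,\qquad \|\mu_n+\sigma_{j*}\mu_n\|\to0\quad(j=1,\dots,r).
\end{equation}
If \eqref{almost} holds, then $\big\||\mu_n|-\sigma_{j*}|\mu_n|\big\|\to0$, and any weak limit point of $|\mu_n|$ is an invariant probability measure. Thus (iii) implies (i).

2) We show that (ii) implies (iii). Let $m$ be an invariant probability measure. If it has atoms, the atoms of largest mass form a finite invariant set. This is case (a) of Condition~\ref{cCont}.

If it has no atoms, put $h(x)=2\pi m([x_0,x])$ for a fixed $x_0$. Then $h:\Gamma\to\T$ is continuous and monotone, and $h\circ\sigma_j=c_j-h$ with constants $c_j$. Suppose that all $c_i-c_j$ belong to $2\pi\mathbb Q$. Then these reflections generate a finite group. The boundary of the preimage under $h$ of one of its orbits is a nonempty finite invariant set, and we are again in case (a). Otherwise some $\sigma_i\sigma_j$ has an irrational rotation number. By Denjoy's theorem, $m$ has full support. So $h$ is a homeomorphism, and we are in case (b).

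3) It remains to obtain \eqref{almost} in each of the cases (a) and (b). In case (b), we may assume that $c_1=0$. The measure $\mu_n=\frac14\sin nt\,dt$ has norm one, and $\|\mu_n+\sigma_{j*}\mu_n\|\le C|e^{inc_j}-1|$. By Dirichlet's theorem, these quantities tend to zero for all $j$ along a suitable sequence of $n$.

In case (a), use the smooth local coordinate $s=t-t(p)$ near each $p\in Y$. Let $\nu_\varepsilon$ have density $1/s$ on the set $\varepsilon^2<|s|<\varepsilon$ near each of these points, and vanish elsewhere. Then $\|\nu_\varepsilon\|=2\,\#Y\log(1/\varepsilon)$. In the coordinates at $p$ and $\sigma_jp$, the map $\sigma_j$ is $s\mapsto-\lambda s(1+O(s))$ with $\lambda>0$. It transforms the density $1/s$ into $-1/s+O(1)$ and changes the ends of the support by bounded factors. Hence $\|\nu_\varepsilon+\sigma_{j*}\nu_\varepsilon\|=O(1)$ as $\varepsilon\to0$. Normalizing, we get \eqref{almost}.
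\end{proof}

For $r=2$, assertion (iii) always fails: if $m$ is invariant under $\sigma_1\sigma_2$, then $m+\sigma_{1*}m$ is invariant under $\G$.

\medskip

{\bf 2.} A third direction changes the situation.

\begin{theorem}\label{thAE}
Let $\Gamma$ be an oval other than an ellipse. Then the triples $(\theta_1,\theta_2,\theta_3)$ satisfying Condition~\ref{cCont} form an open set of full measure.
\end{theorem}

\begin{proof}
A weak limit of invariant measures is invariant for the limiting triple, so the triples admitting an invariant probability measure form a closed set. Fix $\theta_1$. It suffices to prove that the corresponding set $Z$ of pairs $(\theta_2,\theta_3)$ has measure zero.

Put $R_\theta=\sigma_\theta\sigma_{\theta_1}$. If $R_{\theta_2}$ has an irrational rotation number, its invariant measure is unique. By Lemma~\ref{lEll}, only finitely many $\theta_3$ then give a point of $Z$. The same holds with $\theta_2$ and $\theta_3$ interchanged. By Fubini's theorem, these parts of $Z$ have measure zero.

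Choose lifts $\widetilde R_\theta:\R\to\R$, depending smoothly on $\theta\in\R$, with $\widetilde R_{\theta_1}=\mathrm{id}$. Then $\partial\widetilde R_\theta/\partial\theta>0$ and $\widetilde R_{\theta+\pi}=\widetilde R_\theta+2\pi$. For integers $p$ and $q\ge1$, the equation $\widetilde R_\theta^{\,q}(t)=t+2\pi p$ therefore defines a smooth function $\theta=\psi_{p,q}(t)$.

Suppose that $(\theta_2,\theta_3)\in Z$ and both rotation numbers are rational. Then every point in the support of an invariant measure is periodic for both $R_{\theta_2}$ and $R_{\theta_3}$. Hence $(\theta_2,\theta_3)$ lies on one of the countably many smooth curves $t\mapsto(\psi_{p,q}(t),\psi_{p',q'}(t))$. Their union has measure zero.
\end{proof}

\section{Construction of a right regularizer}\label{sReg}

{\bf 1.} Call a word $w=\sigma_{j_n}\cdots\sigma_{j_1}$ \emph{admissible} on a closed arc $I$ if, for each $s=1,\dots,n$, the arc $\sigma_{j_{s-1}}\cdots\sigma_{j_1}(I)$ contains no fixed point of $\sigma_{j_s}$. The following lemma is a form of Sullivan's expansion argument (see~\cite{SS,DKN}).

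\begin{lemma}\label{lExp}
Let Condition~\ref{cExp}\,{\rm(b)} hold. Then there are constants $\eta\in(0,1)$, $C$, and $C_k$ with the following property. For every closed arc $I$ with $0<|I|\le\eta$, there is a word $w$, admissible on $I$ and having at most $C(1+\log(1/|I|))$ letters, such that $|w(I)|>\eta$ and the map $h=w^{-1}:w(I)\to I$ satisfies
\begin{equation}\label{dist}
\max|h'|\le C\min|h'|,\qquad \max|h^{(k)}|\le C_k|I|\quad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Given $x$, take a word with $|w'(x)|>1$. Delete each letter that, along the trajectory of $x$, is applied at one of its own fixed points. This changes neither the points visited nor $|w'(x)|$. By compactness, we obtain $\lambda>1$, finitely many closed arcs $U_i$ whose interiors cover $\Gamma$, and words $w_i$ admissible on $U_i$ with $|w_i'|\ge\lambda$ there. Choose $\eta$ so that every arc of length at most $\eta$ lies in some $U_i$.

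Put $I_0=I$. As long as $|I_{s-1}|\le\eta$, choose $U_{i_s}\supset I_{s-1}$ and put $I_s=w_{i_s}(I_{s-1})$. The process stops at an $n$ with $|I_n|>\eta$ and $\lambda^{n-1}|I|\le\eta$. We take $w=w_{i_n}\cdots w_{i_1}$.

Let $h_s=w_{i_s}^{-1}|_{I_s}$ and $H_s=h_{s+1}\circ\dots\circ h_n$, with $H_n=\mathrm{id}$. Then $|H_s'|\le\lambda^{s-n}$ and
$$
\log|H_s'|=\sum_{\nu>s}\big(\log|h_\nu'|\big)\circ H_\nu .
$$
We claim that $|H_s^{(k)}|\le C_k'|H_s'|$ with constants independent of $s$ and $I$. This is trivial for $k=1$. If it holds up to order $k$, then the derivatives of orders $1,\dots,k$ of the $\nu$th summand are $O(\lambda^{\nu-n})$. Hence the same derivatives of $\log|H_s'|$ are uniformly bounded, which gives the claim for $k+1$.

In particular, the derivative of $\log|h'|$ is bounded, where $h=H_0$. Since the mean of $|h'|$ over $I_n$ is less than $|I|/\eta$, we obtain \eqref{dist}.
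\end{proof}

\medskip

{\bf 2.} To include lower-order terms later, we take nowhere vanishing functions $a_j\in C^\infty(\Gamma)$ and put
$$
A^af=\sum_ja_j\,f_j(\ell_j)\big|_\Gamma .
$$

\begin{lemma}\label{lReg}
Let Condition~\ref{cExp}\,{\rm(b)} hold. Then there are an integer $k_0\ge2$ and linear operators $B:C(\Gamma)\to X_0$ and $L:C(\Gamma)\to C(\Gamma)$, bounded in the $C^k$-norms for all $k\ge0$, such that $A^aB=\mathrm{Id}-L$ and
\begin{equation}\label{LY}
\|(L\varphi)^{(k)}\|_0\le\tfrac12\|\varphi^{(k)}\|_0+c_k\|\varphi\|_{k-1}\qquad(k\ge k_0).
\end{equation}
The components of $B\varphi$ vanish in fixed neighborhoods of the ends of the segments $J_j$. If all $a_j\equiv1$, one can take $k_0=2$.
\end{lemma}

\begin{proof}
1) Let $\varphi$ be supported in a closed arc $I$ containing no fixed point of $\sigma_j$. Then $I$ lies in one of the two open arcs that $\ell_j$ maps diffeomorphically onto the interior of $J_j$. Define $f_j$ by the equality $f_j(\ell_j)=\varphi/a_j$ on that arc. The function $f_j$ is as smooth as $\varphi$ and vanishes near the ends of $J_j$. On the whole of $\Gamma$,
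$$
\varphi=a_jf_j(\ell_j)-\frac{a_j}{a_j\circ\sigma_j}\,\varphi\circ\sigma_j .
$$
The last term is supported in $\sigma_j(I)$, so the step can be repeated along an admissible word. Using the word of Lemma~\ref{lExp}, we get, for $\varphi$ supported in any arc $I$ with $|I|\le\eta$,
\begin{equation}\label{move}
\varphi=A^aB_I\varphi+b_I\cdot(\varphi\circ h_I).
\end{equation}
Here $h_I=w^{-1}$, the operator $B_I$ is bounded in all $C^k$-norms, and $b_I$ is smooth. Each letter contributes a bounded factor to $b_I$. Hence $|b_I|\le C|I|^{-\kappa}$ with some $\kappa\ge0$, and $\kappa=0$ if all $a_j\equiv1$.

2) For $\delta\le\eta$, take a smooth partition of unity $\chi_1,\dots,\chi_M$ with $M\le C/\delta$ and $0\le\chi_i\le1$, where $\chi_i$ is supported in an arc $I_i$ of length $\delta$. Put
$$
B\varphi=\sum_iB_{I_i}(\chi_i\varphi),\qquad L\varphi=\sum_ib_{I_i}\cdot\big((\chi_i\varphi)\circ h_{I_i}\big).
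$$
By \eqref{move}, $A^aB=\mathrm{Id}-L$. The terms of $(L\varphi)^{(k)}$ that contain $\varphi^{(k)}$ are
$$
\sum_ib_{I_i}\cdot\big((\chi_i\varphi^{(k)})\circ h_{I_i}\big)\,(h_{I_i}')^k .
$$
By \eqref{dist}, this sum is at most $C'\delta^{-1-\kappa}(C_1\delta)^k\|\varphi^{(k)}\|_0$, where $C'$ and $C_1$ do not depend on $\delta$ or $k$. The other terms are at most $c(k,\delta)\|\varphi\|_{k-1}$.

Let $k_0$ be the least integer greater than $1+\kappa$. Fix $\delta$ so small that $C_1\delta\le1$ and $C'\delta^{-1-\kappa}(C_1\delta)^{k_0}\le\frac12$. Then \eqref{LY} holds for all $k\ge k_0$.
\end{proof}

\medskip

{\bf 3.} Inequalities of type \eqref{LY} are familiar from the theory of transfer operators. We need the following standard consequence.

\begin{lemma}\label{lFred}
Let a linear operator $L$ be bounded in $C^k(\Gamma)$ and satisfy \eqref{LY} for every $k\ge k_0$. Then there are a finite-dimensional space $V\subset C^\infty(\Gamma)$, a projection $\Pi$ of $C^{k_0}(\Gamma)$ onto $V$, and a linear operator $\Phi$ such that
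\begin{equation}\label{split}
g=(\mathrm{Id}-L)\Phi g+\Pi g\qquad(g\in C^{k_0}(\Gamma)).
\end{equation}
Both $\Phi$ and $\Pi$ are bounded in $C^k(\Gamma)$ for every $k\ge k_0$.
\end{lemma}

\begin{proof}
For $0\le s\le1$, inequality \eqref{LY} gives
$$
\|\varphi\|_k\le c\big(\|(\mathrm{Id}-sL)\varphi\|_k+\|\varphi\|_{k-1}\big).
$$
The embedding $C^k\subset C^{k-1}$ is compact, so $\mathrm{Id}-sL$ has a finite-dimensional kernel and a closed range in $C^k$. The index is constant along a norm-continuous path of such operators~\cite[Chapter~IV, \S~5]{Kato}. Hence $\mathrm{Id}-L$ is Fredholm of index zero.

Let $N_k$ be its kernel in $C^k$, and let $N_k^*$ be the annihilator of its range. We have $N_{k+1}\subset N_k$, $N_k^*\subset N_{k+1}^*$, and $\dim N_k=\dim N_k^*$. Therefore $N_k=N$ and $N_k^*=N^*$ do not depend on $k$, and $N\subset C^\infty$.

Since $C^\infty$ is dense in $C^{k_0}$, there is a space $V\subset C^\infty$ complementary to the common kernel of the functionals in $N^*$. Let $\Pi$ be the projection onto $V$ along that kernel. Let $\Phi g$ be the solution of $(\mathrm{Id}-L)\varphi=g-\Pi g$ that is orthogonal to $N$ in $L_2(\T)$. It belongs to $C^k$ whenever $g$ does, and $\Phi$ is bounded by the open mapping theorem.
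\end{proof}

\section{Smooth boundary data}\label{sSmooth}

{\bf 1.} For the operator $P_0$, the finite-dimensional defect can be removed.

\begin{lemma}\label{lDistr}
Let Condition~\ref{cExp} hold. If a distribution $\mu$ on $\Gamma$ vanishes on $AX_\infty$, then $\mu=0$.
\end{lemma}

\begin{proof}
1) Since $\Psi+\Psi\circ\sigma_j\in AX_\infty$ for every smooth $\Psi$, we have $\mu(\Psi\circ\sigma_j)=-\mu(\Psi)$. In particular $\mu(1)=0$, so there is a distribution $H$ with $H(\Psi')=\mu(\Psi)$ for all smooth $\Psi$.

For $w\in\G$, put $w^*\psi=(\psi\circ w)|w'|$. Since $\sigma_j^*(\Psi')=-(\Psi\circ\sigma_j)'$, we get $H(\sigma_j^*\psi)=H(\psi)$ for all $\psi$ with zero mean. For arbitrary smooth $\psi$, the function $\omega=\psi-\sigma_j^*\psi$ has zero mean and satisfies $\sigma_j^*\omega=-\omega$. Hence $H(\omega)=0$. Thus
\begin{equation}\label{inv}
H(w^*\psi)=H(\psi)\qquad(w\in\G,\ \psi\in C^\infty(\Gamma)).
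\end{equation}

2) We show that $H\in L_\infty$. Take $\rho\in C_0^\infty(-\frac12,\frac12)$ with integral one. The function $\psi(t)=\delta^{-1}\rho((t-t_0)/\delta)$, $\delta\le\eta$, is supported in an arc $I$ of length $\delta$. Let $h$ be the map given by Lemma~\ref{lExp} for this arc. By \eqref{dist}, the function
$$
h^*\psi=\rho\Big(\frac{h-t_0}{\delta}\Big)\frac{|h'|}{\delta}
$$
is bounded in each $C^k$-norm, uniformly in $t_0$ and $\delta$. By \eqref{inv}, $H(\psi)$ is uniformly bounded. Thus the mollifications of $H$ are uniformly bounded, and $H\in L_\infty$. Now \eqref{inv} says that $H\circ w=H$ almost everywhere.

3) We show that $H$ is constant, following Sullivan's proof of ergodicity (see~\cite{DKN}). Suppose that a set $E=\{H>c\}$ has positive measure. Apply Lemma~\ref{lExp} to arcs $I$ shrinking to a density point of $E$. By \eqref{dist} and the invariance of $E$,
$$
\frac{|w(I)\setminus E|}{|w(I)|}\le C\,\frac{|I\setminus E|}{|I|}\to0,\qquad |w(I)|>\eta .
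$$
Passing to a subsequence, we find an open arc contained in $E$ up to a null set. By Condition~\ref{cExp}\,(a), its images cover $\Gamma$. So $E$ has full measure.

Hence $H$ is constant, and $\mu(\Psi)=H(\Psi')=0$ for all $\Psi$.
\end{proof}

\begin{theorem}\label{thSmooth}
Let Condition~\ref{cExp} hold. Then there is a linear operator $S:C^2(\Gamma)\to X_2$ such that $ASg=g$ and $S$ maps $C^k(\Gamma)$ boundedly into $X_k$ for every $k\ge2$. Consequently, problem \eqref{problem} with $P=P_0$ has a solution $u\in C^k(\overline\Omega)$ for all $F\in C^k(\overline\Omega)$ and $g\in C^k(\Gamma)$, $2\le k\le\infty$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lReg} with $a_j\equiv1$, and then Lemma~\ref{lFred}. We obtain $g=AB\Phi g+\Pi g$. Taking $g=Af$ with $f\in X_\infty$, we see that $\Pi Af\in V\cap AX_\infty$.

Suppose that $V\not\subset AX_\infty$. Take a nonzero functional $\xi$ on $V$ that vanishes on $V\cap AX_\infty$. Then $\xi\circ\Pi$ is a nonzero distribution vanishing on $AX_\infty$, contrary to Lemma~\ref{lDistr}. Hence there is a linear map $B_0:V\to X_\infty$ with $AB_0=\mathrm{Id}$. The operator $S=B\Phi+B_0\Pi$ has the required properties.

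Finally, extend $F$ to a function in $C^k(\R^2)$ and integrate it successively along the $r$ families of lines. This gives $u_0\in C^k(\R^2)$ with $P_0u_0=F$. The function $u=u_0+\sum_jf_j(\ell_j)$, where $f=S(g-u_0|_\Gamma)$, solves the problem.
\end{proof}

\medskip

{\bf 2.} Now let $P$ have arbitrary smooth lower-order terms. We extend their coefficients to smooth compactly supported functions on $\R^2$. The operator $P$ is strictly hyperbolic with respect to every noncharacteristic line. We use the following consequence of the solvability of the Cauchy problem~\cite[\S~23.2]{Hor}. For functions $F$ supported in a fixed disk, there is a linear solution operator of $Pv=F$ that is continuous from $H^s$ to $H^{s+r-1}_{\rm loc}$ for all integers $s\ge0$. One takes the solution with zero Cauchy data on a noncharacteristic line not meeting the disk.

\begin{theorem}\label{thLower}
Let $r\ge3$ and let Condition~\ref{cExp}\,{\rm(b)} hold. Then there are an integer $k_0$ and finitely many distributions $\mu_1,\dots,\mu_d$ on $\Gamma$, of order at most $k_0$, with the following property. If $k_0\le k\le\infty$, $g\in C^k(\Gamma)$, and $\mu_1(g)=\dots=\mu_d(g)=0$, then problem \eqref{problem} with $F=0$ has a solution $u\in C^k(\overline\Omega)$.
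\end{theorem}

\begin{proof}
We use the classical expansion in progressing waves. Fix $j$. For a smooth function $a$ on $\R^2$ and a function $f$ of one variable,
$$
P\big(af(\ell_j)\big)=\sum_{i=1}^r(Q_ia)\,f^{(r-i)}(\ell_j).
$$
Here the $Q_i$ are differential operators, and $Q_1=e_j\partial_j+q_j(x)$ with smooth $q_j$ and the constant $e_j=\prod_{i\ne j}\partial_i\ell_j\ne0$. Integrating along the lines $\ell_j=\mathrm{const}$, we find smooth functions $a_{j0},\dots,a_{jr}$ such that $a_{j0}$ vanishes nowhere and
$$
\sum_{i+\nu=n}Q_ia_{j\nu}=0\qquad(n=1,\dots,r+1).
$$

Let $f\in C^k(\R)$ be supported in $J_j$, and let $f_{[\nu]}$ be its $\nu$-fold primitive vanishing to the left of $J_j$. Put $U=\sum_{\nu=0}^ra_{j\nu}f_{[\nu]}(\ell_j)$. By the choice of $a_{j\nu}$, the function $PU$ is a combination of $f_{[2]}(\ell_j),\dots,f_{[r]}(\ell_j)$ with smooth coefficients. Hence $PU\in C^{k+2}$.

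Let $\chi\in C_0^\infty(\R^2)$ equal one near $\overline\Omega$. The solution of $Pv=\chi PU$ belongs to $H^{k+4}_{\rm loc}\subset C^{k+1}$. Thus $E_jf=U-v$ satisfies $PE_jf=0$ in $\Omega$, and the operator $f\mapsto E_jf-a_{j0}f(\ell_j)$ is bounded from $C^k$ to $C^{k+1}(\overline\Omega)$ for all $k\ge0$.

Apply Lemma~\ref{lReg} with $a_j=a_{j0}|_\Gamma$, and put $E\varphi=\sum_jE_j(B\varphi)_j$. Then $PE\varphi=0$ in $\Omega$ and
$$
E\varphi|_\Gamma=\varphi-L\varphi+K\varphi,
$$
where $K$ is bounded from $C^{k-1}(\Gamma)$ to $C^k(\Gamma)$ for all $k\ge1$. The operator $L-K$ also satisfies \eqref{LY}, so Lemma~\ref{lFred} applies to it. If $\Pi g=0$, then $u=E\Phi g$ is a solution. We take for $\mu_1,\dots,\mu_d$ the coordinates of $\Pi$ in a basis of $V$.
\end{proof}

A right-hand side $F\in C^\infty(\overline\Omega)$ is reduced to zero by extending it and solving the Cauchy problem.

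\section{Stability and density of the expansion condition}\label{sGen}

{\bf 1.} First we show that Condition~\ref{cExp} survives small perturbations.

\begin{lemma}\label{lOpen}
The set of $(\gamma,\theta_1,\dots,\theta_r)$ satisfying Condition~\ref{cExp} is open.
\end{lemma}

\begin{proof}
The inequalities $|w_i'|>1$ on the arcs $U_i$ in the proof of Lemma~\ref{lExp} persist under small perturbations. Hence part (b) persists, and for all nearby systems every arc has an image longer than the same number $\eta$.

Choose finitely many open arcs $W_s$ such that every arc of length $\eta$ contains one of them. By part (a) and compactness, finitely many images of each $W_s$ cover $\T$. This also persists. For a nearby system, the images of any open arc therefore cover $\T$, which is equivalent to part (a).
\end{proof}

\medskip

{\bf 2.} In this and the next subsection, $r=3$. Join two different points $x,y\in\Gamma$ by an edge with label $j$ if $\sigma_jx=y$. Call $x$ \emph{tangential} if $\sigma_jx=x$ for some $j$; such a $j$ is unique. The resulting graph has no multiple edges, and its components are the orbits of $\G$. Tangential vertices have degree two, and all other vertices have degree three. We single out two kinds of finite configurations:

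\smallskip
\noindent(I) a connected subgraph with $N$ vertices and $e$ edges, together with $\tau$ marked tangential vertices in it, where $e+\tau=N+1$;

\smallskip
\noindent(II) a simple cycle $x_1,\dots,x_N$ with successive labels $j_1,\dots,j_N$ such that $|(\sigma_{j_N}\cdots\sigma_{j_1})'(x_1)|=1$.
\smallskip

If there is no configuration (I), then each orbit has one of two forms. Either it is a tree with at most one tangential vertex, or it has exactly one cycle and no tangential vertices. Indeed, otherwise some finite connected subgraph has $e+\tau\ge N+1$, and we reach equality by discarding marks and edges outside a spanning tree.

The next lemma is the step that uses the linear dependence of three linear forms in the plane.

\begin{lemma}\label{lMin}
If there is no configuration {\rm(I)}, then every orbit of $\G$ is dense.
\end{lemma}

\begin{proof}
1) Every orbit contains a point $x_0$ and an edge at $x_0$, with label $j$ say, whose removal leaves $x_0$ in a tree without tangential vertices. To find them, take an edge leading away from the cycle or from the tangential vertex, if there is one. Let $\mathcal W$ be the set of reduced words whose first applied letter is not $\sigma_j$, including the empty word. Then the points $wx_0$, $w\in\mathcal W$, are pairwise distinct. In particular, all orbits are infinite.

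Suppose that some orbit is not dense. Its closure is an infinite invariant set. Choose $x_0$ as above in the orbit of an end of a complementary arc. Then $x_0$ is itself an end of a complementary arc $I$. Each $w(I)$ is a complementary arc with the end $wx_0$, so no arc occurs more than twice among the $w(I)$, $w\in\mathcal W$. Hence
\begin{equation}\label{finite}
\sum_{w\in\mathcal W}|w(I)|\le4\pi .
\end{equation}

2) Multiply the forms by nonzero constants so that $\ell_1+\ell_2+\ell_3=0$. For an arc $J$ with ends $p,q\in\R^2$, put $d_i(J)=|\ell_i(p-q)|$. Then
$$
d_i(J)\le C|J|,\qquad d_i(\sigma_iJ)=d_i(J),\qquad d_i(J)\le\sum_{i'\ne i}d_{i'}(J).
$$
Let $i(w)$ be the index of the last applied letter of $w$, with $i(w)=j$ for the empty word. Let $S_n$ be the sum of $d_{i(w)}(w(I))$ over the words $w\in\mathcal W$ of length $n$. For each $w$,
$$
d_{i(w)}(w(I))\le\sum_{i\ne i(w)}d_i(w(I))=\sum_{i\ne i(w)}d_i(\sigma_iw(I)).
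$$
Summing, we get $S_n\le S_{n+1}$. Moreover, $S_1=\sum_{i\ne j}d_i(I)>0$, because two independent forms cannot both vanish on a nonzero vector. Therefore $\sum_nS_n=\infty$, which contradicts \eqref{finite}.
\end{proof}

\begin{lemma}\label{lAnalytic}
If $\gamma$ is real-analytic and there are no configurations {\rm(I)} and {\rm(II)}, then Condition~\ref{cExp} holds.
\end{lemma}

\begin{proof}
1) We claim that a nonempty reduced word $w$ fixing a point $x$ has $w'(x)\ne1$. Such a word defines a closed path in the orbit of $x$ that can turn back only at a tangential vertex. If the orbit is a tree, the path must go to the tangential vertex and return. Then $w$ is conjugate to some $\sigma_j$, and $w'(x)=-1$. Otherwise the path goes to the cycle, runs around it a nonzero number of times, and returns. Then $|w'(x)|\ne1$, since there is no configuration (II).

In particular, no nonempty reduced word acts as the identity. So $\G\cong\Z_2*\Z_2*\Z_2$, and its orientation-preserving subgroup $\mathcal H$ is free of rank two.

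2) By Lemma~\ref{lMin}, the orbits of $\G$ are dense. Let $Y$ be a minimal nonempty closed $\mathcal H$-invariant set. Since $\mathcal H$ is normal of index two, $\sigma_1Y$ is another such set, and $Y\cup\sigma_1Y=\Gamma$. The two sets are equal or disjoint, and $\Gamma$ is connected. Hence $Y=\Gamma$, and the orbits of $\mathcal H$ are dense.

Suppose that $w'(x)\le1$ for all $w\in\mathcal H$. By the Deroin--Kleptsyn--Navas theorem, $x$ is fixed by a nontrivial $w\in\mathcal H$. Applying the inequality to $w$ and $w^{-1}$, we get $w'(x)=1$, contrary to step~1.
\end{proof}

\medskip

{\bf 3.} It remains to remove the configurations by a perturbation.

\begin{lemma}\label{lTrans}
For any three distinct directions, the real-analytic ovals without configurations {\rm(I)} and {\rm(II)} are dense among all ovals.
\end{lemma}

\begin{proof}
1) Fix the combinatorial type of a configuration, including the labels of its edges and marked vertices. There are countably many types. Let $t_1,\dots,t_N$ be the distinct parameters of the vertices, and put $p_a=\gamma(t_a)$, $v_a=\gamma'(t_a)$. The configuration is described by $N+1$ equations. Each edge $ab$ with label $j$ gives
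\begin{equation}\label{edge}
\ell_j(p_a-p_b)=0 .
\end{equation}
In case (I), each marked vertex $a$ with label $j$ gives $\ell_j(v_a)=0$. In case (II), we use the formula $\sigma_j'(t_a)=\ell_j(v_a)/\ell_j(v_b)$ for $t_b=\sigma_j(t_a)$. The last equation is then
\begin{equation}\label{mult}
\prod_{a=1}^N\left|\frac{\ell_{j_a}(v_a)}{\ell_{j_{a-1}}(v_a)}\right|=1,\qquad j_0=j_N .
\end{equation}
No numerator or denominator here vanishes, because a chord is transversal to the oval at its ends.

2) We check that these equations have independent differentials with respect to $(p_a,v_a)_{a=1}^N$. The equations for the marked vertices involve different $v_a$. The left-hand side of \eqref{mult} has a nonzero differential in $v_1$, because $j_1\ne j_N$. So it suffices to treat the equations \eqref{edge}, which involve only the $p_a$.

Suppose that a nontrivial linear combination of them vanishes. Any two of the forms $\ell_j$ are independent. Hence every vertex of the subgraph formed by the edges with nonzero coefficients has degree three. If this subgraph has $N'$ vertices, then $N'\ge4$, and it has $3N'/2\ge N'+2$ edges. But it lies in a connected graph with at most two independent cycles, so it has at most $N'+1$ edges. This is a contradiction.

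3) Let $\mathcal B$ be the Banach space of maps $\gamma:\T\to\R^2$ whose Fourier coefficients satisfy $\sum_n|\hat\gamma(n)|e^{|n|}<\infty$. The ovals in $\mathcal B$ form an open subset $\mathcal O$, which is dense among all ovals. Let $\mathcal O_n\subset\mathcal O$ consist of the ovals having a configuration of the given type with mutual distances between the $t_a$ at least $1/n$. This set is closed in $\mathcal O$.

Fix $\gamma_0\in\mathcal O$ and consider $\gamma=\gamma_0+\zeta$. Here $\zeta$ is a small element of the space $\mathcal Z$ of $\R^2$-valued trigonometric polynomials of degree at most $N$. Such polynomials take arbitrary values and first derivatives at $N$ distinct points. By step~2, the solutions $(\zeta,t_1,\dots,t_N)$ of our equations form a manifold of dimension $\dim\mathcal Z+N-(N+1)$. Its projection to $\mathcal Z$ has measure zero. Hence $\gamma_0$ is not an interior point of $\mathcal O_n$.

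By Baire's theorem, the complement of the union of these sets over all types and all $n$ is dense in $\mathcal O$.
\end{proof}

\begin{theorem}\label{thGeneric}
Fix any $r\ge3$ distinct directions. Then the ovals satisfying Condition~\ref{cExp} form an open dense set in the $C^\infty$-topology. For every oval in this set, $A:X_k\to C^k(\Gamma)$ is surjective for $k=0$ and for $2\le k\le\infty$, and the conclusions of Theorems~\ref{thSmooth} and~\ref{thLower} hold.
\end{theorem}

\begin{proof}
Openness is Lemma~\ref{lOpen}. If Condition~\ref{cExp} holds for three of the directions, it holds for all of them. So density follows from Lemmas~\ref{lAnalytic} and~\ref{lTrans}.

Only the case $k=0$ is left. Dense orbits exclude case (a) of Condition~\ref{cCont}. In case (b), the group $\G$ would be equicontinuous, contrary to Lemma~\ref{lExp}. Hence Theorem~\ref{thCont} applies.
\end{proof}

\medskip

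{\bf 4.} Finally, we fix the oval and vary the directions.

\begin{corollary}\label{corEllipse}
Let $k=0$ or $2\le k<\infty$. An oval admits a finite set of directions for which $A:X_k\to C^k(\Gamma)$ is surjective if and only if it is not an ellipse. For every oval other than an ellipse, Condition~\ref{cExp} holds for a nonempty open set of triples of directions.
\end{corollary}

\begin{proof}
Ellipses were treated in \S~\ref{sEll}. Let $\Gamma$ be any other oval, and fix $\theta_1$. The rotation number of the lift $\widetilde R_\theta$ from the proof of Theorem~\ref{thAE} is continuous in $\theta$ and runs from $0$ to $1$. Choose $\theta_2$ so that it is Diophantine. By the Herman--Yoccoz theorem, there is a smooth parameter $t$ in which $R=\sigma_2\sigma_1$ is an irrational rotation. In particular, all orbits are dense.

By Lemma~\ref{lEll}, the involution $\sigma_3$ fails to preserve $dt$ for all but finitely many $\theta_3$. The mean of $|\sigma_3'|$ is one, so for these $\theta_3$ we have $|\sigma_3'|>1$ on some open arc. Every $x$ is carried into this arc by a power $R^n$, and then $|(\sigma_3R^n)'(x)|>1$. Thus Condition~\ref{cExp} holds. It remains to apply Lemma~\ref{lOpen} and Theorem~\ref{thGeneric}.
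\end{proof}

\begin{remark}
We do not know whether the triples satisfying Condition~\ref{cExp} are dense for every oval other than an ellipse. For continuous data, the corresponding statement is contained in Theorem~\ref{thAE}.
\end{remark}

\end{document}
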